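\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Adm}{{\mathcal A}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Volume}{\operatorname{Vol}}
\newcommand{\pv}{\operatorname{p.v.}}

\title[The isoperimetric-type inequality for shell interactions]{A short proof of the isoperimetric-type inequality for electrostatic shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10, Secondary 35Q40, 31B15.}
\keywords{Dirac operator, shell interaction, Newtonian capacity.}

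\begin{document}

\begin{abstract}
Consider the Dirac operator in $\R^3$ with mass $m>0$ and an electrostatic shell potential of strength $\lambda$ on the boundary of a bounded smooth domain. Arrizabalaga, Mas and Vega proved a sharp inequality, with equality only for balls, for the range of those $\lambda$ that produce an eigenvalue in $(-m,m)$. We give a short proof, which also removes their restriction on the size of the domain. Squaring the Birman-Schwinger equation turns the problem into that of estimating the norm of a compact operator, and the inequality follows by testing on a constant spinor. The case of equality is settled with the divergence theorem, without appeal to the solution of Gruber's conjecture.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the eigenvalues that a potential concentrated on a surface creates in the spectral gap of the Dirac operator. Fix $m>0$ and let $H=-i\alpha\cdot\nabla+m\beta$ in $\R^3$, where $\alpha=(\alpha_1,\alpha_2,\alpha_3)$,
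$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The matrices $\alpha_j$ and $\beta$ are Hermitian, they anticommute with one another, and their squares are the identity.

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary, with surface measure $\sigma$ and outer unit normal $N$. The {\em electrostatic shell potential} of strength $\lambda\in\R$ is
$$V_\lambda(\varphi)=\frac\lambda2(\varphi_++\varphi_-)\sigma,$$
where $\varphi_+$ and $\varphi_-$ are the boundary values of $\varphi$ from $\Omega_+=\Omega$ and from $\Omega_-=\R^3\setminus\overline\Omega$. The operator $H+V_\lambda$ was studied in \cite{DES} for spheres and in \cite{AMV1,AMV2} for general $\Omega$; see \cite{OP} for a survey. Its domain is recalled in Section \ref{ss operator}. We are interested in the set of admissible strengths
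$$\Adm_\Omega=\{\lambda\in\R:\,\ker(H+V_\lambda-a)\neq0\text{ for some }a\in(-m,m)\}.$$
By \cite{AMV2}, this set stays away from $0$ and from $\infty$. In \cite{AMV3}, Arrizabalaga, Mas and Vega estimated its extent in terms of the area of $\partial\Omega$ and the Newtonian capacity
\begin{equation}\label{def cap}
\Capa(\Omega)=\bigg(\inf_\nu\iint\frac{d\nu(x)\,d\nu(y)}{4\pi|x-y|}\bigg)^{-1}.
\end{equation}
Here $\nu$ runs over the probability measures on $\overline\Omega$ (a smooth domain and its closure have the same capacity), and a ball of radius $r$ has capacity $4\pi r$. We prove their theorem in the following form.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be any bounded smooth domain, and put $q=m\Area(\partial\Omega)/\Capa(\Omega)$. Then
$$\sup_{\lambda\in\Adm_\Omega}|\lambda|\geq4\Big(q+\sqrt{q^2+1/4}\Big)
\qquad\text{and}\qquad
\inf_{\lambda\in\Adm_\Omega}|\lambda|\leq4\Big(-q+\sqrt{q^2+1/4}\Big).$$
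Both inequalities are equalities if $\Omega$ is a ball, and both are strict otherwise.
\end{theorem}

This is \cite[Theorem 1.1]{AMV3} without the hypothesis $q>1/(4\sqrt2)$. The proof in \cite{AMV3}, which is the only earlier one that we know of, starts from the Birman-Schwinger principle: $a$ is an eigenvalue of $H+V_\lambda$ exactly when $1+\lambda C^a_\sigma$ fails to be injective, where $C^a_\sigma$ is a singular integral operator on $\partial\Omega$. It then shows by perturbation theory that the eigenvalues of $C^a_\sigma$ increase with $a$. The problem at $a=\pm m$ is recast as an inequality between quadratic forms that depends nonlinearly on $\lambda$, and the hypothesis on $q$ is needed to find extremals for it. Finally, the case of equality rests on Reichel's solution of Gruber's conjecture \cite{R1,R2}, obtained by moving planes: only balls have a uniform equilibrium distribution.

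We keep the Birman-Schwinger principle and replace the other steps by two identities. The first one is
\begin{equation}\label{square}
\big(\NN(1+\lambda C^a_\sigma)\big)^2=1-\frac{\lambda^2}4+\lambda B^a,
\qquad\text{where }\NN=\alpha\cdot N,\quad B^a=C^a_\sigma+\NN C^a_\sigma\NN.
\end{equation}
The operator $B^a$ is compact and self-adjoint, so both quantities in Theorem \ref{main} are explicit functions of $\sup_a\|B^a\|$. A constant spinor bounds this supremum from below in terms of the energy
$$E(\Omega)=\iint\frac{d\sigma(x)\,d\sigma(y)}{4\pi|x-y|},$$
and the two inequalities follow. The second identity is
\begin{equation}\label{energy}
E(\Omega)=3\Volume(\Omega)+\iint\frac{|\eta(x,y)|^2}{8\pi|x-y|}\,d\sigma(x)\,d\sigma(y),
\end{equation}
where $\eta(x,y)$ is the difference between $N(x)$ and the mirror image of $N(y)$ under the reflection that exchanges $x$ and $y$. A uniform equilibrium distribution forces $E(\Omega)=3\Volume(\Omega)$, hence $\eta=0$, and then $\Omega$ is a ball. Thus Reichel's theorem for smooth domains in $\R^3$ is proved along the way. Beyond elementary functional analysis, we take for granted only the classical properties of the harmonic single layer potential stated in Section \ref{ss layer}.

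Several ingredients come from earlier work. Lemmas \ref{l calderon} and \ref{l BS} are from \cite{AMV1,AMV2}, and we include their proofs. The operator $\NN B^a$ is the anticommutator of $\NN$ and $C^a_\sigma$. Its compactness, together with products similar to \eqref{square}, is a standard tool for proving self-adjointness; see \cite[Section 3]{AMV1} and \cite{B}. The use of a constant function to bring in the capacity and the cancellation that takes place on spheres appear in \cite{AMV3}, and it is shown in \cite{HMMPT} that this cancellation characterizes balls among bounded domains. The proof of \eqref{energy} is modeled on H\'elein's proof of the planar isoperimetric inequality \cite{He}; see \cite{BP,CR} for related results in integral geometry. For other approaches to Gruber's conjecture, see \cite{GS,MR}. The relation $E(\Omega)=3\Volume(\Omega)$ is a form of the Rellich-Pohozaev identity familiar in that context.

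Section \ref{s prelim} collects the preliminaries. The reduction to $B^a$ is carried out in Section \ref{s BS}, and the quadratic form of $B^a$ is estimated in Section \ref{s quad}. In Section \ref{s iso} we prove \eqref{energy} and then Theorem \ref{main}.

\section{Preliminaries}\label{s prelim}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\sigma)^4$, $\|\cdot\|$ for the norms of functions and operators in this space, and $|\cdot|$ for the operator norm of a matrix. For $u,v\in\R^3$,
\begin{equation}\label{clifford}
(\alpha\cdot u)(\alpha\cdot v)+(\alpha\cdot v)(\alpha\cdot u)=2\,u\cdot v,
\qquad(\alpha\cdot u)\beta=-\beta(\alpha\cdot u).
\end{equation}
In particular $|\alpha\cdot u|=|u|$, and $\NN(x)=\alpha\cdot N(x)$ is a unitary matrix with $\NN(x)^2=1$.

\subsection{Layer potentials for $H-a$}\label{ss layer}
Let $k(x)=(4\pi|x|)^{-1}$. We use the following classical facts; see \cite[Chapters 1 and 2]{CK} and \cite{FJR}. A kernel that is continuous off the diagonal and $O(|x-y|^{-1})$ defines a compact operator on $L^2(\sigma)$, and its potentials with bounded density are continuous across $\partial\Omega$. For $f\in L^2(\sigma)$, the limit
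$$\pv\int\nabla k(x-y)f(y)\,d\sigma(y)=\lim_{\epsilon\searrow0}\int_{|x-y|>\epsilon}\nabla k(x-y)f(y)\,d\sigma(y)$$
exists in $L^2(\sigma)^3$ and depends boundedly on $f$. If $f$ is H\"older continuous, then $\nabla k*f\sigma$ is H\"older continuous up to the boundary in each of $\Omega_\pm$, with boundary values
\begin{equation}\label{jump}
(\nabla k*f\sigma)_\pm(x)=\pm\frac12f(x)N(x)+\pv\int\nabla k(x-y)f(y)\,d\sigma(y).
\end{equation}

From now on $a\in(-m,m)$, $\kappa=\sqrt{m^2-a^2}$ and $k^a(x)=e^{-\kappa|x|}k(x)$. Since $(H+a)(H-a)=-\Delta+\kappa^2$, the operator $H-a$ is injective on tempered distributions, and it has the fundamental solution
\begin{equation}\label{phi}
\phi^a(x)=(H+a)k^a(x)=(a+m\beta)k^a(x)+i\rho^a(x)\,\alpha\cdot x,
\end{equation}
where
$$0<\rho^a(x)=\frac{(1+\kappa|x|)e^{-\kappa|x|}}{4\pi|x|^3}\leq\frac{k(x)}{|x|^2}.$$
For $g\in L^2(\sigma)^4$ put $\Phi^ag=\phi^a*g\sigma$, so that $(H-a)\Phi^ag=g\sigma$. The map $\Phi^a$ is bounded from $L^2(\sigma)^4$ to $L^2(\R^3)^4$, by the exponential decay of $\phi^a$ and the Cauchy-Schwarz inequality with $|x|^{-2}=|x|^{-3/4}|x|^{-5/4}$. Near the origin $\phi^a=-i\alpha\cdot\nabla k+O(|x|^{-1})$. Therefore
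$$C^a_\sigma g(x)=\pv\int\phi^a(x-y)g(y)\,d\sigma(y)
\qquad\text{and}\qquad C^a_\pm=C^a_\sigma\mp\frac i2\,\NN$$
define bounded operators on $L^2(\sigma)^4$. If $g$ is H\"older continuous, then by \eqref{jump} $\Phi^ag$ extends continuously from $\Omega_\pm$ to $\partial\Omega$, with H\"older continuous boundary values $C^a_\pm g$.

\begin{lemma}\label{l calderon}
$(\NN C^a_\sigma)^2=-1/4$.
\end{lemma}

\begin{proof}
Let $g$ be smooth. As $(H-a)\Phi^ag=0$ in $\Omega$, the divergence theorem gives $(H-a)(\chi_\Omega\Phi^ag)=(i\NN C^a_+g)\sigma$. Hence $\chi_\Omega\Phi^ag=\Phi^a(i\NN C^a_+g)$, by the injectivity of $H-a$. The left hand side vanishes in $\Omega_-$, so
$$0=C^a_-\NN C^a_+g=C^a_\sigma\NN C^a_\sigma g+\tfrac14\NN g.$$
Multiply by $\NN$ and use the density of smooth functions.
\end{proof}

\subsection{The operator $H+V_\lambda$}\label{ss operator}
As in \cite{AMV1,AMV3}, the domain of $H+V_\lambda$ consists of the functions $\varphi=u+\Phi^0g$, with $u\in W^{1,2}(\R^3)^4$ and $g\in L^2(\sigma)^4$, such that
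\begin{equation}\label{domain}
\lambda\big(u|_{\partial\Omega}+C^0_\sigma g\big)=-g,
\end{equation}
where $u|_{\partial\Omega}$ is the Sobolev trace. (In those papers $u$ is written as $\phi^0*G$, with $G=Hu\in L^2(\R^3)^4$.) Since $\varphi_\pm=u|_{\partial\Omega}+C^0_\pm g$, condition \eqref{domain} says that $V_\lambda(\varphi)$ cancels the singular part of $H\varphi=Hu+g\sigma$, and one sets $(H+V_\lambda)\varphi=Hu$.

This operator is self-adjoint for $\lambda\neq\pm2$ by \cite{AMV1}, a fact that we do not need. Whether or not $\pm2$ are counted in $\Adm_\Omega$ has no effect on Theorem \ref{main}, because $2$ lies strictly between the two bounds stated there.

\subsection{Reflected normals}
For $z\neq0$, let $R_zv=v-2(v\cdot z)z/|z|^2$ be the reflection in the plane $z^\perp$. For distinct $x,y\in\partial\Omega$, define
$$\eta(x,y)=N(x)-R_{x-y}N(y).$$
Since $\partial\Omega$ is smooth and compact, $N(x)-N(y)=O(|x-y|)$ and $N(y)\cdot(x-y)=O(|x-y|^2)$. Thus
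\begin{equation}\label{eta bound}
|\eta(x,y)|\leq C|x-y|.
\end{equation}

\begin{lemma}\label{l ball}
$\eta$ vanishes identically if and only if $\Omega$ is a ball.
\end{lemma}

\begin{proof}
On the sphere $|x|=r$ we have $N(x)=x/r$ and $R_{x-y}y=x$, so $\eta=0$.

Conversely, if $\eta=0$ then $N(x)-N(y)=t(x,y)(x-y)$ for some $t(x,y)\in\R$. Fix distinct $y,w\in\partial\Omega$ and put $t=t(y,w)$. If $x\in\partial\Omega$ is not on the line through $y$ and $w$, the relation
$$t(x,y)(x-y)+t(y,w)(y-w)+t(w,x)(w-x)=0$$
forces its three coefficients to be equal. Hence $N(x)=N(y)+t(x-y)$ for these $x$, and by continuity for all $x\in\partial\Omega$. The normal of a bounded domain is not constant, so $t\neq0$. Now $|N(x)|=1$ says that $\partial\Omega$ lies in a sphere of radius $1/|t|$, and therefore $\Omega$ is a ball.
\end{proof}

\section{Birman-Schwinger principle and compactness}\label{s BS}

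\begin{lemma}\label{l BS}
$\ker(H+V_\lambda-a)\neq0$ if and only if $\ker(1+\lambda C^a_\sigma)\neq0$.
\end{lemma}

\begin{proof}
For $g\in L^2(\sigma)^4$ put $u_g=\Phi^ag-\Phi^0g$. Then $Hu_g=a\Phi^ag$, so $g\mapsto u_g$ is bounded from $L^2(\sigma)^4$ to $W^{1,2}(\R^3)^4$. Moreover, $u_g|_{\partial\Omega}=(C^a_+-C^0_+)g=(C^a_\sigma-C^0_\sigma)g$ for smooth $g$, and by density for all $g$.

For $\varphi=u+\Phi^0g$, the eigenvalue equation $Hu=a\varphi$ is equivalent to $(H-a)\varphi=g\sigma$, hence to $\varphi=\Phi^ag$, that is, to $u=u_g$. In that case \eqref{domain} reads $\lambda C^a_\sigma g=-g$, and $\varphi\neq0$ exactly when $g\neq0$.
\end{proof}

Next we compute the kernel of $B^a=C^a_\sigma+\NN C^a_\sigma\NN$.

\begin{lemma}\label{l kernel}
$B^a$ is a compact self-adjoint integral operator. With $z=x-y$, its kernel is
\begin{equation}\label{kernel}
\begin{split}
b^a(x,y)={}&k^a(z)\big(a+m\beta+(a-m\beta)\NN(x)\NN(y)\big)\\
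&+i\rho^a(z)\,\NN(x)\,(\alpha\cdot\eta(x,y))\,(\alpha\cdot z),
\end{split}
\end{equation}
and it satisfies
\begin{equation}\label{kernel bound}
|b^a(x,y)|\leq k(x-y)\bigg(2m+\frac{|\eta(x,y)|}{|x-y|}\bigg).
\end{equation}
\end{lemma}

\begin{proof}
By definition, $B^a$ is the principal value operator with kernel $b^a(x,y)=\phi^a(z)+\NN(x)\phi^a(z)\NN(y)$. From \eqref{clifford} we get $(\alpha\cdot z)(\alpha\cdot v)=-(\alpha\cdot R_zv)(\alpha\cdot z)$, whence
$$\alpha\cdot z+\NN(x)(\alpha\cdot z)\NN(y)=\NN(x)\big(\NN(x)-\alpha\cdot R_zN(y)\big)(\alpha\cdot z).$$
Together with \eqref{phi}, this gives \eqref{kernel}.

The unitary matrix $\NN(x)\NN(y)$ commutes with $\beta$. So the first term in \eqref{kernel} preserves the two eigenspaces of $\beta$, and on each of them its norm is at most $k^a(z)(|a+m|+|a-m|)\leq2mk(z)$. The second term has norm at most $k(z)|\eta(x,y)|/|z|$. This proves \eqref{kernel bound}. By \eqref{eta bound} the kernel is $O(|x-y|^{-1})$, so no principal value is needed and $B^a$ is compact. Finally, $\phi^a(z)^*=\phi^a(-z)$ gives $b^a(x,y)^*=b^a(y,x)$.
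\end{proof}

The bound \eqref{kernel bound} does not depend on $a$, so the number
$$M_\Omega=\sup_{-m<a<m}\|B^a\|$$
is finite. It determines both quantities in Theorem \ref{main}.

\begin{proposition}\label{p reduction}
A real number $\lambda$ belongs to $\Adm_\Omega$ if and only if $\lambda\neq0$ and $\lambda/4-1/\lambda$ is an eigenvalue of $B^a$ for some $a\in(-m,m)$. Consequently,
$$\sup_{\lambda\in\Adm_\Omega}|\lambda|=2\Big(M_\Omega+\sqrt{M_\Omega^2+1}\Big),\qquad
\inf_{\lambda\in\Adm_\Omega}|\lambda|=2\Big(-M_\Omega+\sqrt{M_\Omega^2+1}\Big).$$
\end{proposition}

\begin{proof}
By Lemma \ref{l calderon},
$$\big(\NN(1+\lambda C^a_\sigma)\big)^2=1+\lambda(C^a_\sigma+\NN C^a_\sigma\NN)+\lambda^2(\NN C^a_\sigma)^2=1+\lambda B^a-\frac{\lambda^2}4,$$
which is \eqref{square}. An operator is injective if and only if its square is, and $\NN$ is invertible. The first assertion thus follows from Lemma \ref{l BS}.

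For $t\in\R$, the solutions of $\lambda/4-1/\lambda=t$ are $\lambda=2(t\pm\sqrt{t^2+1})$. Their moduli are $2(|t|+\sqrt{t^2+1})\geq2$, which increases with $|t|$, and $2(-|t|+\sqrt{t^2+1})\leq2$, which decreases with $|t|$. Since $B^a$ is compact and self-adjoint, the largest modulus of an eigenvalue of $B^a$ is $\|B^a\|$. The two formulae follow.
\end{proof}

\section{Quadratic forms}\label{s quad}

\begin{lemma}\label{l quad}
$M_\Omega\geq2mE(\Omega)/\Area(\partial\Omega)$. If $\Omega$ is a ball of radius $r$, then $M_\Omega\leq2mr$.
\end{lemma}

\begin{proof}
Take the constant spinor $e=(1,0,0,0)^t$, for which $\beta e=e$. The second term in \eqref{kernel} anticommutes with $\beta$, so it maps $e$ to a vector orthogonal to $e$. Since $|e^*\NN(x)\NN(y)e|\leq1$, we obtain
$$\operatorname{Re}\big(e^*b^a(x,y)e\big)\geq k^a(x-y)\big((a+m)-(m-a)\big)=2a\,k^a(x-y).$$
Therefore
$$M_\Omega\Area(\partial\Omega)\geq\langle B^ae,e\rangle\geq2a\iint k^a(x-y)\,d\sigma(x)\,d\sigma(y).$$
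By monotone convergence, the right hand side tends to $2mE(\Omega)$ as $a\nearrow m$.

Let $\Omega$ be a ball of radius $r$. In $\Omega$ the function $k*\sigma$ is radial and harmonic, so on $\overline\Omega$ it equals its value at the center, which is $r$. Also $\eta=0$ by Lemma \ref{l ball}. Using \eqref{kernel bound} and $2|g(x)||g(y)|\leq|g(x)|^2+|g(y)|^2$, we get
\begin{equation*}
\begin{split}
|\langle B^ag,g\rangle|&\leq2m\iint k(x-y)|g(x)||g(y)|\,d\sigma(x)\,d\sigma(y)\\
&\leq2m\int(k*\sigma)|g|^2\,d\sigma=2mr\|g\|^2
\end{split}
\end{equation*}
for all $g\in L^2(\sigma)^4$. As $B^a$ is self-adjoint, $\|B^a\|\leq2mr$ for every $a$.
\end{proof}

\section{An isoperimetric-type inequality}\label{s iso}

\subsection{The energy and the volume}

\begin{lemma}\label{l energy}
The identity \eqref{energy} holds. In particular, if $E(\Omega)=3\Volume(\Omega)$ then $\Omega$ is a ball.
\end{lemma}

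\begin{proof}
Fix $y\in\partial\Omega$ and consider, for $x\neq y$, the vector field
$$X(x)=k(x-y)R_{x-y}N(y)=k(x-y)N(y)+2\big(N(y)\cdot(x-y)\big)\nabla k(x-y).$$
Since $k$ is harmonic away from the origin, $\operatorname{div}X(x)=3N(y)\cdot\nabla k(x-y)$. Apply the divergence theorem in $\{x\in\Omega:|x-y|>\epsilon\}$. As $|X(x)|=k(x-y)$, the flux through the spherical part of the boundary is at most $\epsilon$ in modulus. Letting $\epsilon\searrow0$, we find
$$\int k(x-y)\,N(x)\cdot R_{x-y}N(y)\,d\sigma(x)=3\int_\Omega\frac{N(y)\cdot(y-x)}{4\pi|y-x|^3}\,dx.$$
The last integrand is absolutely integrable on $\Omega\times\partial\Omega$. By Gauss's law, its integral with respect to $d\sigma(y)$ is $1$ for every $x\in\Omega$. Hence
$$\iint k(x-y)\,N(x)\cdot R_{x-y}N(y)\,d\sigma(x)\,d\sigma(y)=3\Volume(\Omega).$$
This is \eqref{energy}, because $N(x)\cdot R_{x-y}N(y)=1-\frac12|\eta(x,y)|^2$. The last assertion follows from Lemma \ref{l ball}, since $\eta$ is continuous off the diagonal.
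\end{proof}

\subsection{The energy and the Newtonian capacity}

\begin{corollary}\label{c cap}
$E(\Omega)\geq\Area(\partial\Omega)^2/\Capa(\Omega)$, and the inequality is strict unless $\Omega$ is a ball.
\end{corollary}

\begin{proof}
For the inequality, take $\nu=\sigma/\Area(\partial\Omega)$ in \eqref{def cap}. Suppose that equality holds, so that this $\nu$ is a minimizer. Compare it with $(1+sf)\nu$, where $f$ is real and continuous, $\int f\,d\sigma=0$ and $|s|$ is small. Differentiating at $s=0$ gives $\int(k*\sigma)f\,d\sigma=0$. Thus $k*\sigma$ is constant on $\partial\Omega$ and, by the maximum principle, in $\Omega$. So $(\nabla k*\sigma)_+=0$, and \eqref{jump} becomes
$$N(x)=2\pv\int\frac{x-y}{4\pi|x-y|^3}\,d\sigma(y).$$
We take the scalar product with $x$, integrate, and symmetrize in $x$ and $y$:
\begin{equation*}
\begin{split}
3\Volume(\Omega)=\int x\cdot N(x)\,d\sigma(x)
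&=\lim_{\epsilon\searrow0}\iint_{|x-y|>\epsilon}\frac{2x\cdot(x-y)}{4\pi|x-y|^3}\,d\sigma(y)\,d\sigma(x)\\
&=\lim_{\epsilon\searrow0}\iint_{|x-y|>\epsilon}\frac{(x-y)\cdot(x-y)}{4\pi|x-y|^3}\,d\sigma(y)\,d\sigma(x)=E(\Omega).
\end{split}
\end{equation*}
By Lemma \ref{l energy}, $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{l quad} and Corollary \ref{c cap},
$$M_\Omega\geq\frac{2mE(\Omega)}{\Area(\partial\Omega)}\geq2m\,\frac{\Area(\partial\Omega)}{\Capa(\Omega)}=2q,$$
and $M_\Omega>2q$ unless $\Omega$ is a ball. For a ball of radius $r$ we have $q=mr$, so Lemma \ref{l quad} gives $M_\Omega=2q$. In Proposition \ref{p reduction}, the supremum is a strictly increasing function of $M_\Omega$ and the infimum is a strictly decreasing one. At $M_\Omega=2q$ they equal $4(q+\sqrt{q^2+1/4})$ and $4(-q+\sqrt{q^2+1/4})$, respectively. This proves the theorem.
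\end{proof}

\begin{remark}
As in \cite{AMV3}, the theorem remains true if $\Adm_\Omega$ is replaced by the set of its positive elements or by the set of its negative ones. Indeed, let $M^\pm_\Omega\leq M_\Omega$ be the supremum of the eigenvalues of $\pm B^a$ over all $a\in(-m,m)$. For positive $\lambda$, the proof of Proposition \ref{p reduction} gives its first formula with $M^+_\Omega$ and its second with $M^-_\Omega$ in place of $M_\Omega$. For negative $\lambda$ the two are exchanged. The proof of Lemma \ref{l quad} shows that $M^+_\Omega\geq2mE(\Omega)/\Area(\partial\Omega)$, and taking $e=(0,0,1,0)^t$ and $a\searrow-m$ gives the same bound for $M^-_\Omega$. The rest of the argument is unchanged.
\end{remark}

\end{document}
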